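\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\St}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Persistence of Vacuum States and a Sharp Vanishing Criterion for the Multi-dimensional Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the compressible Navier--Stokes equations with degenerate viscosities of Bresch--Desjardins type, which include the viscous shallow water equations. In one dimension, Li, Li and Xin proved that the vacuum states of every entropy weak solution vanish in finite time, and that the velocity gradient blows up as they do. They asked whether this also happens in several dimensions. We show that the answer is no, in dimensions two and three.

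The flows are spherically symmetric and of arbitrary size. First, global entropy weak solutions are constructed. Next, under a one-sided condition on the initial density near the innermost fluid particles, we prove that the vacuum vanishes in finite time if and only if an explicit integral of the initial density converges. When it diverges, every symmetric entropy weak solution contains vacuum at every time. Then we describe cavities which never close and find the rates at which they shrink. In three dimensions, steep cavities obey a universal exponential law. Finally, we give explicit data for which the vacuum persists and the velocity gradient never blows up.
\end{abstract}

\section{Introduction}

The density $\rho\ge0$ and the velocity $U$ of a viscous barotropic fluid in a domain of $\mathbb R^d$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho U)=0,\\
(\rho U)_t+\dv(\rho U\otimes U)+\nabla p=\dv\St,
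\end{cases}
\end{equation}
where $p=a\rho^\ga$, $a>0$, $\ga\ge1$, and $\St=2\mu D(U)+\xi\dv U\,\Id$, with $D(U)$ the symmetric part of $\nabla U$.

For constant viscosities, global weak solutions with vacuum were constructed by Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. In one dimension vacuum does not form \cite{HS}, and there are classes of strong solutions in which an initial vacuum is never lost, see for instance \cite{WYZ}.

Near vacuum it is more natural to let the viscosities degenerate with the density \cite{LXY}. We take $\St=\St_\al$, where
\begin{equation}\label{stress}
\St_\al=\rho^\al D(U)+(\al-1)\rho^\al\dv U\,\Id .
\end{equation}
The case $d=2$, $\al=1$, $\ga=2$ is the viscous shallow water system. For \eqref{stress} the entropy of Bresch and Desjardins (BD) \cite{BD} bounds $\nabla\rho^{\al-1/2}$ in $L^2$. Together with the velocity estimate of Mellet and Vasseur \cite{MV}, it has led to global weak solutions, first with spherical symmetry \cite{GJX,GLX} and then without it \cite{LX,VY,BVY}.

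Li, Li and Xin \cite{LLX} discovered that this degeneracy changes the dynamics of the vacuum. On an interval, for $\al>1/2$, the density of every entropy weak solution is strictly positive after a finite time, and the velocity gradient blows up when the vacuum disappears. At the end of \cite[Section 2]{LLX} they asked whether these two phenomena occur in several dimensions, especially in a bounded domain with the Dirichlet condition.

The results known to us on this question are all affirmative. Huang, Meng and Zhang \cite{HMZ} constructed spherically symmetric weak solutions in a ball whose vacuum vanishes in finite time, using $L^4$ estimates of the velocity and the density gradient. Lei and Liang \cite{LL} obtained the same conclusion in a much wider range of exponents, for symmetric data with
\begin{equation}\label{LLcond}
\nabla\rho_0^{\al-1+1/s}\in L^s\quad\text{for some }s>d .
\end{equation}
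Finite BD entropy is the case $s=2$. It is covered by \eqref{LLcond} only if $d=1$, so the question remained open in the class in which it was posed.

We show that the answer is negative for $d=2$ and $d=3$, and we identify the quantity that decides the matter for symmetric flows. Let $m_0(r)$ be the initial mass within radius $r$, and suppose for simplicity that $\rho_0$ is nondecreasing near the innermost fluid particles. Then
\begin{equation}\label{crit}
\text{the vacuum vanishes in finite time}\quad\Longleftrightarrow\quad
\int_{\{m_0>0\}}\frac{|\nabla\rho_0^\al|}{m_0(|x|)^{1-1/d}}\,dx<\infty .
\end{equation}
This holds for every symmetric entropy weak solution, however it was constructed, and the criterion involves neither the pressure nor the initial velocity. For $d=1$ the integral is controlled by the BD entropy, in agreement with \cite{LLX}. For $d\ge2$ it is not.

The simplest counterexample has $d=3$, $\al=1$, $\rho_0=c(|x|-R_0)_+^2$ and $U_0=0$. Its cavity never closes, and its velocity gradient is bounded on every finite time interval. For steeper edges we prove that the radius of the cavity is $e^{-(a/2+o(1))t}$, whatever the data. This is the rate of the slow viscous collapse of an empty bubble in an incompressible liquid, studied by Zababakhin \cite{Zab}.

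The mechanism is as follows. In the mass coordinate $y$ one has $(\rho^\al)_y=r^{1-d}\phi$, where $\phi=(\rho^\al)_r/\rho$. We show that $\phi$ equals its initial value $\phi_0$ times a damping factor, plus an error which is bounded in $L^n(dy)$ for some $n>d$, uniformly in time. Thus the singular part of $\phi_0$ survives on every finite time interval. If the centre were filled, the particle $y$ would lie at a radius comparable to $y^{1/d}$. The increment of $\rho^\al$ near the centre would then be comparable to $\int y^{1/d-1}\phi_0\,dy$, which is the integral in \eqref{crit}. Since the density turns out to be bounded, that integral must be finite.

Several tools are taken from earlier work. The effective velocity $u+\phi$ underlies the BD entropy, and its damped transport equation is used in \cite{Haspot,HMZ,LL}. The higher moment of the velocity goes back to \cite{MV}, and time-uniform radial versions are in \cite{HMZ,LL}. The approximation scheme follows \cite{JXZ,GJX}, and the convergence of the density away from the centre adapts \cite{LLX}. The new points are the control of the density with no $L^s$ bound on $\phi$ for $s>d$, the criterion \eqref{crit}, and the analysis of the persistent cavity.

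Section 2 states the results. Global entropy weak solutions are constructed in Section 3, and the criterion is proved in Section 4. Section 5 treats the structure of the cavity, its rate of collapse, and the absence of blow-up.

\section{Main results}

Let $\Om$ be the unit ball of $\mathbb R^d$ and $r=|x|$. We consider \eqref{NS}--\eqref{stress} with $\rho U=0$ on $\partial\Om$ and with initial data $\rho_0(r)$, $U_0=u_0(r)x/r$. Throughout the paper we assume
\begin{equation}\label{par}
\ga\ge\max\{1,\al\},\qquad
\begin{cases}
\al>\frac12&\text{if }d=2,\\
\frac7{10}\le\al\le13,\quad \ga\le3\al-1&\text{if }d=3,
\end{cases}
\end{equation}
and
\begin{equation}\label{data}
\rho_0\ge0,\qquad \rho_0^{\al-1/2}\in H^1(\Om),\qquad \rho_0|U_0|^n\in L^1(\Om)\ \text{ for some }n>d .
\end{equation}
The mean of $\rho_0$ is normalized to be $1$. Since $a>0$ is arbitrary, this and the other normalizations cost no generality. We write $f^\pm=f_\pm=\max\{\pm f,0\}$, and $f\asymp g$ if $f/g$ lies between two positive constants.

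\begin{definition}[global entropy weak solutions]\label{def}
A pair $\rho(r,t)\ge0$, $U=u(r,t)x/r$ is a global entropy weak solution if the following hold.

{\rm(a)} The density is continuous on $(0,1]\times[0,\infty)$ and $\rho(\cdot,0)=\rho_0$. In the fluid region $\F=\{(r,t):\rho>0\}$, both $u$ and $u_r$ are locally square integrable. Outside $\F$ we set $U=0$ and $\nabla U=0$.

{\rm(b)} The energy and the BD entropy are bounded:
\begin{equation}\label{ent}
\begin{aligned}
&\esssup_{t>0}\int_\Om\big(\rho+\rho|U|^2+|\nabla\rho^{\al-1/2}|^2\big)dx\\
&\qquad+\int_0^\infty\!\!\int_\Om\big(\rho^\al|\nabla U|^2+|\nabla\rho^{(\ga+\al-1)/2}|^2\big)dxdt<\infty .
\end{aligned}
\end{equation}

{\rm(c)} For all $\chi\in C_c^\infty(\overline\Om\times[0,\infty))$ and $\varphi\in C_c^\infty(\Om\times[0,\infty);\mathbb R^d)$,
\begin{gather*}
\int_\Om\rho_0\chi(x,0)\,dx+\int_0^\infty\!\!\int_\Om(\rho\chi_t+\rho U\cdot\nabla\chi)\,dxdt=0,\\
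\int_\Om\rho_0U_0\cdot\varphi(x,0)\,dx+\int_0^\infty\!\!\int_\Om\big(\rho U\cdot\varphi_t+(\rho U\otimes U+p\,\Id-\St_\al):\nabla\varphi\big)dxdt=0 .
\end{gather*}

{\rm(d)} If $\al>1$, we also require the Mellet--Vasseur bound, for some $n>d$,
\begin{equation}\label{MV}
\esssup_{t>0}\int_\Om\rho|U|^ndx+\int_0^\infty\!\!\int_\Om\rho^\al|U|^{n-2}|\nabla U|^2dxdt<\infty .
\end{equation}
\end{definition}

Replacing $\rho^\al$ by $(\rho^\al-\delta)_+$ and letting $\delta\to0$, one sees that $\rho^\al\nabla U=\nabla(\rho^\al U)-U\otimes\nabla\rho^\al$ in distributions. So the viscous term has the same meaning as in \cite{LLX}.

\begin{theorem}[Global existence]\label{T1}
Under \eqref{par} and \eqref{data} there exists a global entropy weak solution. Moreover, if $\al\le1$, every global entropy weak solution satisfies \eqref{MV} for some $n>d$.
\end{theorem}

Define the enclosed mass and the radius of the central cavity by
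\[
m(r,t)=\int_0^r\rho(s,t)s^{d-1}ds,\qquad R(t)=\max\{r\ge0:m(r,t)=0\},
\]
and put $m_0=m(\cdot,0)$, $R_0=R(0)\ge0$ and
\begin{equation}\label{Ipm}
\I_\pm=\int_{R_0}^1\frac{(\partial_r\rho_0^\al)^\pm}{m_0(r)^{1-1/d}}\,r^{d-1}dr\in[0,\infty].
\end{equation}
By \eqref{data} these integrals can diverge only at $r=R_0$. In particular $\I_-<\infty$ if $\rho_0$ is nondecreasing on some interval $(R_0,R_0+\delta)$. Elsewhere $\rho_0$ may have any number of vacuum states. The following is our main result.

\begin{theorem}[Vanishing or persistence of vacuum states]\label{T2}
Assume \eqref{par}, \eqref{data} and $\I_-<\infty$, and let $(\rho,U)$ be any global entropy weak solution. Then $\rho$ is bounded on $\Om\times[0,\infty)$, and $\rho(\cdot,t)\to1$ as $t\to\infty$, uniformly on $\{\delta\le r\le1\}$ for each $\delta>0$. Moreover:

{\rm(i)} If $\I_+<\infty$, then $\|\rho(\cdot,t)-1\|_{L^\infty(\Om)}\to0$. In particular there is $T_0$ such that $\rho\ge\frac12$ for $t\ge T_0$. If $\inf\rho_0=0$, the velocity gradient blows up:
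\begin{equation}\label{blow}
\int_0^{T_0}\|\dv U\|_{L^\infty(\Om)}\,dt=\infty .
\end{equation}

{\rm(ii)} If $\I_+=\infty$, the vacuum never vanishes:
\[
\lim_{r\to0}\rho(r,t)=0\qquad\text{for every }t\ge0 .
\]
\end{theorem}

Next we consider a cavity with a prescribed edge. Let $0<R_0<1$, $\sigma>0$, $\ell\ge0$, and suppose that
\begin{equation}\label{edge}
\rho_0=0\ \text{ on }[0,R_0],\qquad \rho_0'(R_0+s)\asymp s^{\sigma-1}|\log s|^{-\ell}\ \text{ for small }s>0 .
\end{equation}
Set
\[
\beta=\al-1+\frac1d>0,\qquad \sigma_*=\frac{d-1}{d\beta}.
\]
Then $\I_-<\infty$, and by \eqref{g} below, $\I_+=\infty$ exactly when
\begin{equation}\label{steep}
\sigma<\sigma_*,\qquad\text{or}\qquad\sigma=\sigma_*\ \text{ and }\ \beta\ell\le1 .
\end{equation}

\begin{theorem}[Dynamics of the cavity]\label{T3}
Assume \eqref{par}, \eqref{data}, \eqref{edge} and \eqref{steep}, and let $(\rho,U)$ be any global entropy weak solution.

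{\rm(i)} The radius $R$ is continuous, and $R(t)>0$ for all $t\ge0$. For every $T>0$,
\begin{equation}\label{profile}
\rho(R(t)+s,t)\asymp s^\sigma|\log s|^{-\ell}\qquad(0\le t\le T,\ 0<s<s_T),
\end{equation}
with $s_T>0$ and the constants depending on $T$. Moreover
\begin{equation}\label{upper}
\limsup_{t\to\infty}\frac{\log R(t)}t\le-\frac a{d-1}.
\end{equation}

{\rm(ii)} If $\ga>\al$, $d=3$ and $\sigma<\sigma_*$, then
\begin{equation}\label{rayleigh}
\lim_{t\to\infty}\frac{\log R(t)}t=-\frac a2 .
\end{equation}

{\rm(iii)} If $\ga>\al$ and $\sigma=\sigma_*$, then $R_*(t)=\min_{[0,t]}R$ satisfies, for large $t$,
\[
|\log R_*(t)|\asymp t^{1/(1-\beta\ell)}\quad\text{if }\beta\ell<1,\qquad
\log|\log R_*(t)|\asymp t\quad\text{if }\beta\ell=1 .
\]
\end{theorem}

\begin{remark}
The edge \eqref{edge} has finite BD entropy if and only if $\sigma>\frac1{2\al-1}$, or $\sigma=\frac1{2\al-1}$ and $\ell>\frac1{2\al-1}$. For $d=2$ one has $\sigma_*=\frac1{2\al-1}$, so $\sigma<\sigma_*$ occurs only for $d=3$. The choice $\sigma=\sigma_*$, $\ell=1/\beta$ is always allowed. Hence cavities that never close exist for all $(d,\al,\ga)$ in \eqref{par}. This edge also satisfies \eqref{LLcond} with $s=d$, so the hypothesis $s>d$ of \cite{LL} is sharp.

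For the shallow water equations, a dry island whose shore has the profile $s/|\log s|^\ell$, $\ell>1$, is flooded in finite time if and only if $\ell>2$. For $d=3$ and $\al=1$, a cavity with profile $s^\sigma$, $\sigma>1$, closes if and only if $\sigma>2$.
\end{remark}

\begin{remark}
Smallness of the entropy does not restore the one-dimensional result. Since a point has zero $H^1$ capacity, any $\rho_0^{\al-1/2}$ can be approximated in $H^1$ by functions vanishing near the origin. One can then add, inside the hole, a small bump with a persistent edge, and renormalize the mass. So the densities whose vacuum never vanishes are dense among the symmetric densities of finite entropy.
\end{remark}

\begin{remark}
When inertia is negligible, an empty bubble in an incompressible liquid obeys $4\mu\dot R/R=-p_\infty$, see \cite{Zab}. At the equilibrium $\rho=1$ we have $\mu=\frac12$ and $p_\infty=a$, which gives the rate in \eqref{rayleigh}.
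\end{remark}

Finally, the second phenomenon of \cite{LLX} can fail as well.

\begin{theorem}[Absence of blow-up]\label{T4}
Let $d=3$, $\al=1$, $1<\ga\le2$, $0<R_0<1$, and
\[
\rho_0=c\,(r-R_0)_+^2,\qquad U_0=0,
\]
with $c$ fixed by the normalization. For every global entropy weak solution, the vacuum set at each time $t$ is exactly the ball $\{r\le R(t)\}$, with $R(t)>0$, and $\nabla U$ is bounded on $\F\cap\{t\le T\}$ for every $T<\infty$.
\end{theorem}

\begin{remark}
Symmetric counterexamples suffice to answer the question of \cite{LLX}, but we make no claim about non-symmetric solutions. By H\"older's inequality, \eqref{LLcond} implies $\I_\pm<\infty$, so Theorem \ref{T2}(i) needs less of the initial density than \cite{HMZ,LL}. On the other hand, \cite{LL} allows exponents outside \eqref{par}, among them some with $\ga<\al$, which we do not treat.
\end{remark}

\section{Global existence of entropy weak solutions}

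Unless stated otherwise, $c$ and $C$ are positive constants independent of time. We fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Note that
\[
\dv U=u_r+(d-1)\frac ur,\qquad |\nabla U|^2=u_r^2+(d-1)\frac{u^2}{r^2}.
\]

\subsection{Consequences of the entropy bound}

Let $s_0=1/\ga$ if $d=2$ and $s_0=1/(2\al-1)$ if $d=3$. By \eqref{par}, $\ga s_0<d$ and $(\ga-\al)s_0\le1$.

\begin{lemma}\label{Lpoint}
An entropy weak solution satisfies
\begin{equation}\label{point}
\rho\le Cr^{-s_0},\qquad \rho^{\ga-\al}\le C/r,
\end{equation}
and $\rho$ is uniformly continuous on $[\delta,1]\times[0,\infty)$ for each $\delta>0$. The constants and the moduli of continuity depend only on the bound in \eqref{ent}.
\end{lemma}

\begin{proof}
At each time the mass bound gives a point of $[\frac12,1]$ where $\rho\le C$. Integrating from that point and using the Cauchy--Schwarz inequality, we get $\rho^{2\al-1}\le C+C\int_r^1s^{1-d}ds$. This gives \eqref{point}. On $[\delta,1]$ the functions $\rho(\cdot,t)$ are equicontinuous, and $\rho_t=-r^{1-d}(r^{d-1}\rho u)_r$ is bounded in $H^{-1}(\delta,1)$. Uniform continuity follows.
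\end{proof}

Thus $\rho$, $\rho^\al$ and $p$ are dominated by a fixed integrable function. The conservation of mass and the bound on $\nabla\rho^{\al-1/2}$ hold for every $t$.

The momentum equation has the radial form
\begin{equation}\label{mom}
(r^{d-1}\rho u)_t+(r^{d-1}\rho u^2)_r+r^{d-1}p_r=\al r^{d-1}(\rho^\al\dv U)_r-(d-1)r^{d-2}u(\rho^\al)_r .
\end{equation}
On a compact rectangle contained in $\F$, \eqref{ent} gives $\rho^{\pm1}\in L^\infty_tH^1_r$ and $u\in L^\infty_tL^2_r\cap L^2_tH^1_r$. The two equations then give
\begin{equation}\label{local}
\rho_t\in L^2_tL^2_r,\qquad u_t=\rho^{-1}(\rho u)_t-\rho^{-1}u\rho_t\in L^2_tH^{-1}_r .
\end{equation}
By Definition \ref{def}(c), $u(1,t)=0$ for almost every $t$ with $\rho(1,t)>0$, and $u(\cdot,0)=u_0$ where $\rho_0>0$.

Define
\[
\phi=\frac{(\rho^\al)_r}\rho,\qquad w=u+\phi,\qquad k=\frac{a\ga}\al\rho^{\ga-\al},
\]
with $\phi=0$ outside $\F$. Then $p_r=k\rho\phi$, and $\sqrt\rho\,\phi$ is a constant multiple of $(\rho^{\al-1/2})_r$.

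\begin{lemma}\label{Lw}
In distributions on $(0,1)\times(0,\infty)$, with the initial values determined by $(\rho_0,u_0)$,
\begin{gather}
(\rho^\kappa)_t+u(\rho^\kappa)_r+\kappa\rho^\kappa\dv U=0\qquad(\kappa\ge\al),\label{ren}\\
(r^{d-1}\rho w)_t+(r^{d-1}\rho uw)_r=-r^{d-1}\rho\,k(w-u).\label{weq}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{local}, \eqref{ren} holds almost everywhere in $\F$. Write the corresponding equation for $(\rho^\kappa-\delta)_+$, which vanishes near the complement of $\F$, and let $\delta\to0$. Since $u(\rho^\al)_r=\rho u\phi$ is integrable, we obtain \eqref{ren}. Now take $\kappa=\al$, differentiate in $r$ and multiply by $r^{d-1}$:
\[
(r^{d-1}\rho\phi)_t+(r^{d-1}\rho u\phi)_r=-\al r^{d-1}(\rho^\al\dv U)_r+(d-1)r^{d-2}u(\rho^\al)_r .
\]
Adding \eqref{mom} gives \eqref{weq}.
\end{proof}

\subsection{A higher moment of the velocity}

For $q\ge2$ one computes $\St_\kappa:\nabla(|U|^{q-2}U)=\rho^\kappa|u|^{q-2}Q_{\kappa,q}(u_r,u/r)$, where
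\[
Q_{\kappa,q}(X,Y)=\kappa(q-1)X^2+(d-1)(\kappa-1)qXY+(d-1)\big(1+(d-1)(\kappa-1)\big)Y^2 .
\]
This form is positive definite if
\begin{equation}\label{disc}
(d-1)(\kappa-1)^2\frac{q^2}{q-1}<4\kappa\big(1+(d-1)(\kappa-1)\big).
\end{equation}
The left side is nondecreasing in $q\ge2$. Condition \eqref{disc} holds in each of the following cases:
\begin{itemize}
\item $d=2$, $q=2$, $\kappa>\frac12$;
\item $d=3$, $q=3$, $\frac7{10}\le\kappa\le13$, where it reads $\kappa^2-14\kappa+9<0$;
\item $d\in\{2,3\}$, $q=4$, $\frac7{10}\le\kappa\le1$;
\item $d=2$, $q=1/(1-\kappa)$, $\frac12<\kappa<1$, where it reads $1-\kappa<4\kappa^3$.
\end{itemize}
Put $\theta=\min\{\al,\frac34\}$ and $q_0=1/(1-\theta)\in(2,4]$. Decreasing the exponent in \eqref{data}, we may assume that $d<n\le4$ and that $Q_{\al,q}$ and $Q_{\theta,q}$ are positive definite for $2\le q\le n$. The form $Q_{\theta,q_0}$ is also positive definite, and so is $Q_{\al,q_0}$ if $\al\le1$.

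Let $\Theta$ be an odd, piecewise $C^1$, Lipschitz function vanishing on $[-1,1]$. Put $G(u)=\int_0^u\Theta$ and $V=\Theta(u)x/r$. Smooth solutions satisfy
\begin{equation}\label{id}
\int\rho G(u)(t)\,dx+\int_0^t\!\!\int(\St-p\,\Id):\nabla V\,dxds=\int\rho_0G(u_0)\,dx .
\end{equation}

\begin{lemma}\label{Lmom}
Let $\St=\St_\al+\ve\St_\theta$ with $\ve\ge0$. Suppose that \eqref{point} holds, that $\iint(\rho^\al+\ve\rho^\theta)|\nabla U|^2\le C$, and that \eqref{id} holds for every such $\Theta$ and almost every $t$. Then \eqref{MV} holds, with a bound independent of $\ve$.
\end{lemma}

\begin{proof}
For $L\ge2$ let $h=\min\{|u|,L\}^{n-2}$ and $\Theta(u)=\zeta(|u|)hu$. Where $|u|\ge2$, the positivity of the forms gives $\St:\nabla V\ge2c\rho^\al h|\nabla U|^2$. Where $|u|\le2$ we have $|\St:\nabla V|\le C(\rho^\al+\ve\rho^\theta)|\nabla U|^2$. Next,
\[
p|\dv V|\le c\rho^\al h|\nabla U|^2+C\rho^{2\ga-\al}h\,1_{\{|u|\ge1\}} .
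\]
Since $n\le4$, \eqref{point} bounds the last term by $C\rho^\al u^2/r^2$. Hence
\[
(\St-p\,\Id):\nabla V\ge c\rho^\al h|\nabla U|^2-C(\rho^\al+\ve\rho^\theta)|\nabla U|^2,
\]
with constants independent of $L$. Insert this in \eqref{id}, use $G(u_0)\le|u_0|^n$, and let $L\to\infty$ by monotone convergence.
\end{proof}

\begin{lemma}\label{Lid}
If $\al\le1$, every entropy weak solution satisfies \eqref{id}, with $\St=\St_\al$, for almost every $t$.
\end{lemma}

\begin{proof}
Suppose first that $\Theta$ is bounded, and let $\chi=\zeta(\rho/\delta)\zeta(r/\eta)$. On a bounded time interval $\chi$ has compact support in $\F$. By \eqref{local} we may test the momentum equation with $\chi V$ and use the chain rule:
\[
\frac d{dt}\int\rho G(u)\chi\,dx+\int(\St_\al-p\,\Id):\nabla(\chi V)\,dx=\int\rho G(u)(\chi_t+u\chi_r)\,dx .
\]
The terms in which $\zeta(\rho/\delta)$ is differentiated are supported in $\{\delta\le\rho\le2\delta\}$. They are bounded by
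\[
C\rho|u||\nabla U|+C\big(\rho^{\al-1}|\nabla U|+\rho^{\ga-1}\big)|\rho_r| .
\]
This is integrable on $\{\rho\le1\}$ by \eqref{ent}, because $\rho^{\al-1}|\rho_r|=C\sqrt\rho\,|\nabla\rho^{\al-1/2}|$ and $\sqrt\rho\le\rho^{\al/2}$ there. So these terms vanish as $\delta\to0$.

The terms in which $\zeta(r/\eta)$ is differentiated are supported in $\{\eta\le r\le2\eta\}$. Use $|G|\le C|u|$, $|\Theta|\le C\min\{|u|,u^2\}$, $\rho\le\rho^\al+\rho^\ga$ and \eqref{point}. These terms are bounded by
\[
\frac Cr\big(\rho u^2+\rho^\al|\nabla U||u|+\rho^\ga u^2\big)\le C\rho^\al|\nabla U|^2,
\]
so they vanish as $\eta\to0$.

Finally, $|(\St_\al-p\,\Id):\nabla V|\le C\rho^\al|\nabla U|^2$ by \eqref{point}, where $C$ depends on $\Theta$ only through its Lipschitz constant. This justifies the two limits in the main term. It also allows us to reach unbounded $\Theta$ by truncation.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

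The second assertion follows from Lemmas \ref{Lmom} and \ref{Lid}. It remains to construct a solution.

\medskip\noindent\emph{Step 1. Approximate solutions.}
Choose smooth positive radial $\rho_{0j}$, constant near $r=0$ and $r=1$, with $\rho_{0j}^{\al-1/2}\to\rho_0^{\al-1/2}$ in $H^1(\Om)$. Choose $u_{0j}\in C_c^\infty(0,1)$ with $\rho_{0j}^{1/n}u_{0j}\to\rho_0^{1/n}u_0$ in $L^n(\Om)$. Then choose $\ve=\ve_j\to0$ so small that these data are constant for $r\le2\ve$ and $\ve\|\nabla\rho_{0j}^{\theta-1/2}\|_{L^2}\le1$.

We solve \eqref{NS} with $\St=\St_\al+\ve\St_\theta$ on $\{\ve<r<1\}$, with $u=0$ at both ends. This is a one-dimensional problem with smooth compatible data. By the classical theory it has a local smooth solution, which continues as long as $\rho$ and $1/\rho$ stay bounded, see \cite{GJX,MV2}.

\medskip\noindent\emph{Step 2. A priori estimates.}
The computation in Lemma \ref{Lw} is linear in the stress. With $\phi=(\rho^\al+\ve\rho^\theta)_r/\rho$ and $w=u+\phi$ it gives
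\begin{equation}\label{wapp}
w_t+uw_r=-p_r/\rho=-k_\ve(w-u),\qquad 0\le k_\ve\le k .
\end{equation}
Let $\pi(\rho)=a\rho^\ga/(\ga-1)$, or $a\rho\log\rho$ if $\ga=1$. Then
\[
\frac d{dt}\int\Big(\frac{\rho u^2}2+\pi\Big)dx=-\int\St:\nabla U\,dx,\qquad
\frac d{dt}\int\Big(\frac{\rho w^2}2+\pi\Big)dx=-\int p_r\phi\,dx .
\]
These identities give \eqref{ent} and $\ve\iint\rho^\theta|\nabla U|^2\le C$, uniformly in $j$. The proofs of Lemmas \ref{Lpoint} and \ref{Lmom} apply on the annulus, so their conclusions hold uniformly in $j$ too.

Now fix $j$ and a finite time interval, and let the constants depend on both. The density is bounded by \eqref{point}. Test the momentum equation with $|U|^{q_0-2}U$. The form $Q_{\theta,q_0}$ is positive definite. The term $\rho^\al Q_{\al,q_0}$ is nonnegative if $\al\le1$, and is at least $-C\rho u^2$ if $\al>1$. After Young's inequality, the pressure leaves $C\rho^{2\ga-\theta}|u|^{q_0-2}\le C\rho(1+|u|^{q_0})$. Gronwall's lemma bounds $\int\rho|u|^{q_0}$, and then \eqref{wapp} bounds $\int\rho|w|^{q_0}$.

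Hence, in the mass coordinate $y=\int_\ve^r\rho s^{d-1}ds$, the derivative $(\rho^\theta)_y$ is bounded in $L^{q_0}$. As $1-1/q_0=\theta$, we get $\rho(y)\le C(\rho(y_1)+|y-y_1|)$, where $y_1$ is a minimum point of $\rho$. Therefore
\[
\frac1d\ge\int\frac{dy}\rho\ge c\log\Big(1+\frac c{\min\rho}\Big).
\]
So $\rho$ is bounded below, and the approximate solution $(\rho_j,u_j)$ is global.

\medskip\noindent\emph{Step 3. Passage to the limit.}
Extend $\rho_j$, $U_j$ and $\nabla U_j$ by zero to $r\le\ve_j$. By Lemma \ref{Lpoint}, a subsequence of $\rho_j$ converges to some $\rho$ locally uniformly on $(0,1]\times[0,\infty)$. By \eqref{point}, $\rho_j$, $\rho_j^\al$ and $\rho_j^\ga$ converge in $L^1(\Om\times(0,T))$.

On compact rectangles in $\F=\{\rho>0\}$ the bounds \eqref{local} are uniform in $j$. By the Aubin--Lions lemma and a diagonal argument, $u_j\to u$ strongly and $\partial_ru_j\rightharpoonup u_r$ weakly in $L^2_{\rm loc}(\F)$. For any measurable $Z\subset\Om\times(0,T)$,
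\[
\int_Z\rho_ju_j^2\le C_T\Big(\int_Z\rho_j\Big)^{1-2/n},\qquad
\int_Z\rho_j^\al|\nabla U_j|\le C\Big(\int_Z\rho_j^\al\Big)^{1/2}.
\]
Taking for $Z$ the complement of a large compact subset of $\F$, we see that $\sqrt{\rho_j}U_j\to\sqrt\rho U$ in $L^2$ and $\rho_j^\al\nabla U_j\rightharpoonup\rho^\al\nabla U$ in $L^1$. The artificial stress is $O(\ve_j^{1/2})$ in $L^1$. The bounds \eqref{ent} and \eqref{MV} pass to the limit by lower semicontinuity.

We obtain the continuity equation, and the momentum equation for test fields vanishing near the origin. A general test field may be replaced by its average over $O(d)$, which satisfies $|\varphi|\le Cr$. The fields $\zeta(r/\eta)\varphi$ then have uniformly bounded gradients, and we let $\eta\to0$ by dominated convergence. \qed

\section{Vanishing and persistence of vacuum states}

From now on $(\rho,U)$ is any entropy weak solution, and $n>d$ is an exponent for which \eqref{data} and \eqref{MV} hold.

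\subsection{Lagrangian coordinates}

Let $M=m(1,t)=1/d$. For $0<y<M$ put $r(y,t)=\min\{r:m(r,t)=y\}$. We regard $u,\phi,w,k$ as functions of $(y,t)$, and write $P(y,t)=\rho^\al(r(y,t),t)$ and $\phi_0=\phi(\cdot,0)$. The measure $\rho r^{d-1}dr$ corresponds to $dy$.

A level set of $m(\cdot,t)$ is either a point or an interval on which $\rho=0$. Hence $\rho^\al(r,t)=P(m(r,t),t)$ whenever $0<m(r,t)<M$, and $P$ is continuous on $(0,M)\times[0,\infty)$. Since $(\rho^\al)_r=0$ almost everywhere on $\{\rho=0\}$, for every $t$ we have
\begin{equation}\label{Py}
P(y_2,t)-P(y_1,t)=\int_{y_1}^{y_2}r^{1-d}\phi\,dy .
\end{equation}
Likewise $\I_\pm=\int_0^My^{1/d-1}\phi_0^\pm\,dy$. On an interval where $P>0$ the function $r(\cdot,t)$ has no jumps, and $(r^d)_y=dP^{-1/\al}$.

\begin{lemma}\label{Lkey}
Let $K(y,t)=\int_0^tk(y,s)\,ds$. For every $t\ge0$,
\begin{equation}\label{key}
\phi=\phi_0e^{-K}+E,\qquad\|E(\cdot,t)\|_{L^n(0,M)}\le C .
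\end{equation}
\end{lemma}

\begin{proof}
We have $m_r=r^{d-1}\rho$ and $m_t=-r^{d-1}\rho u$. Let $\chi\in C_c^\infty((0,M)\times[0,\infty))$. By \eqref{point}, $\chi(m(r,t),t)$ is supported away from $r=0$ and $r=1$. Its $r$-derivative is continuous and its $t$-derivative is in $L^2$. Since $\rho w\in L^2_{\rm loc}$ and $\rho uw\in L^1_{\rm loc}$, mollification shows that it is an admissible test function in \eqref{weq}. The terms containing $\chi_y$ cancel. In the variables $(y,t)$ we get
\[
w_t=-k(w-u),\qquad w(\cdot,0)=u_0+\phi_0 .
\]
Solving this equation gives, almost everywhere,
\begin{equation}\label{E}
E=u_0e^{-K}+z-u,\qquad z(y,t)=\int_0^tk(y,s)e^{K(y,s)-K(y,t)}u(y,s)\,ds .
\end{equation}
The kernel in $z$ has mass at most one, so $|z|^n\le\int_0^tk|u|^nds$. By \eqref{point} and \eqref{MV},
\[
\int_0^M|z|^ndy\le C\int_0^\infty\!\!\int_\Om\rho^\ga|u|^n\,dxdt\le C\int_0^\infty\!\!\int_\Om\rho^\al\frac{|u|^n}{r^2}\,dxdt\le C .
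\]
This proves \eqref{key} for almost every $t$. For $\chi\in C_c^\infty(0,M)$, the integral $\int\phi\chi\,dy=-\int\rho^\al(r^{d-1}\chi(m))_r\,dr$ is continuous in $t$. So $E=\phi-\phi_0e^{-K}$ is continuous in $t$ as a distribution, and the bound holds for every $t$.
\end{proof}

Since $n>d$, H\"older's inequality gives
\begin{equation}\label{Esmall}
\int_0^\eta|E|\,dy\le C\eta^{1-1/n},\qquad\int_0^\eta y^{1/d-1}|E|\,dy\le C\eta^{1/d-1/n}.
\end{equation}

\subsection{Bounds and asymptotics of the density}

Let $\vartheta=(d-1)/(d\al)$. By \eqref{par}, $\vartheta<1$.

\begin{lemma}\label{Lbound}
If $\I_-<\infty$, then $\rho\le C$. Consequently $0\le K\le Ct$, $r^{1-d}\le Cy^{1/d-1}$, and
\begin{equation}\label{omega}
\omega(\eta):=\sup_{t\ge0}\int_0^\eta r^{1-d}\big(\phi_0^-+|E|\big)dy\longrightarrow0\qquad\text{as }\eta\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\rho\le Lr^{-s}$ everywhere, with $L\ge1$ and $0\le s\le s_0$. As $s_0<d$, we get $m\le CLr^{d-s}$, that is,
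\begin{equation}\label{geom}
r^{1-d}\le C(Lr^{-s})^{1-1/d}\,y^{1/d-1},
\end{equation}
with $C$ independent of $L$ and $s$. By \eqref{point}, $r\ge c$ and $P\le C$ for $y\ge M/2$. For $y<M/2$ we use \eqref{Py}, \eqref{key}, \eqref{geom} and the monotonicity of $r(\cdot,t)$:
\[
P(y,t)\le C+C\big(Lr(y,t)^{-s}\big)^{1-1/d}\int_0^M\bar y^{1/d-1}\big(\phi_0^-+|E|\big)d\bar y .
\]
The integral is bounded, by $\I_-<\infty$ and \eqref{Esmall}. Hence $\rho\le C_1L^\vartheta r^{-\vartheta s}$, with $C_1\ge1$ independent of $L$ and $s$. Start from \eqref{point} and iterate. In the limit $\rho\le C_1^{1/(1-\vartheta)}$. The other assertions follow from $\ga\ge\al$, from \eqref{geom} with $s=0$, and from \eqref{Esmall}.
\end{proof}

\begin{lemma}\label{Lconv}
As $t\to\infty$, $\rho(\cdot,t)\to1$ uniformly on $[\delta,1]$ and $P(\cdot,t)\to1$ uniformly on $[\eta,M)$, for all $\delta,\eta>0$. If $\I_-<\infty$, then
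\begin{equation}\label{limsup}
\limsup_{t\to\infty}\ \sup_yP(y,t)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The oscillation of $\rho^{(\ga+\al-1)/2}(\cdot,t)$ over $[\delta,1]$ is square integrable on $(0,\infty)$ by \eqref{ent}. It is uniformly continuous in $t$ by Lemma \ref{Lpoint}. So it tends to zero, for every $\delta$. The mass in $\{r<\delta\}$ is uniformly small by \eqref{point}, so the conservation of mass forces the limit of $\rho$ to be $1$. The claim for $P$ follows because $r(\eta,t)\ge c_\eta>0$. Finally, $P(y,t)\le P(\eta,t)+\omega(\eta)$ for $y<\eta$ by \eqref{Py} and \eqref{key}, which gives \eqref{limsup}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The first assertions are in Lemmas \ref{Lbound} and \ref{Lconv}.

\medskip\noindent\emph{The case $\I_+<\infty$.}
For $0<y<\eta$ and all $t$,
\[
|P(y,t)-P(\eta,t)|\le C\int_0^\eta\bar y^{1/d-1}\phi_0^+\,d\bar y+\omega(\eta).
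\]
The right side tends to zero with $\eta$. By Lemma \ref{Lconv}, $P(\cdot,t)\to1$ uniformly on $(0,M)$. So for large $t$ the density is close to $1$ on the interval $\{r:0<m(r,t)<M\}$. It vanishes outside the closure of this interval and is continuous, so the interval is all of $(0,1)$. Thus $\rho\to1$ uniformly.

By \eqref{ren} with $\kappa=1+\al$,
\[
(r^{d-1}\rho^{1+\al})_t+(r^{d-1}\rho^{1+\al}u)_r=-\al r^{d-1}\rho^{1+\al}\dv U .
\]
Testing as in Lemma \ref{Lkey} gives $P_t=-\al P\dv U$. If \eqref{blow} failed, we would have $2^{-\al}\le P(y,T_0)\le CP(y,0)$ for all $y$. As above, this forces $\inf\rho_0>0$.

\medskip\noindent\emph{The case $\I_+=\infty$.}
Fix $t\ge0$ and $\eta\in(0,M)$. By \eqref{Py} and \eqref{key},
\[
P(\eta,t)-P(y,t)=\int_y^\eta r^{1-d}\phi_0^+e^{-K}d\bar y+\int_y^\eta r^{1-d}\big(E-\phi_0^-e^{-K}\big)d\bar y .
\]
The left side is bounded, and the last integral converges absolutely as $y\to0$. Therefore $P(0+,t)$ exists. Since $K\le Ct$, we also obtain
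\begin{equation}\label{finite}
\int_0^\eta r(y,t)^{1-d}\phi_0^+\,dy<\infty .
\end{equation}
Suppose that $P(0+,t)>0$. By the continuity of $\rho$ we then have $R(t)=0$, and $\rho(\cdot,t)\ge c$ near the origin. Hence $r(y,t)^d\le Cy$ for small $y$, and \eqref{finite} gives $\I_+<\infty$, a contradiction. So
\begin{equation}\label{P0}
P(0+,t)=0\qquad\text{for every }t\ge0 .
\end{equation}
This proves (ii), whether $R(t)=0$ or $R(t)>0$. \qed

\section{Dynamics of the cavity and absence of blow-up}

\subsection{Structure of the cavity for all time}

Under \eqref{edge}, at $r=R_0+s$ we have $\rho_0\asymp s^\sigma|\log s|^{-\ell}$, $y=m_0\asymp s\rho_0$ and $y\phi_0\asymp\rho_0^\al$. So on some interval $(0,\eta_0]$,
\begin{equation}\label{g}
\phi_0\asymp g(y):=y^{-b}|\log y|^{-\lambda},\qquad b=1-\frac{\al\sigma}{1+\sigma},\qquad\lambda=\frac{\al\ell}{1+\sigma}.
\end{equation}
The number $b$ decreases with $\sigma$, and $\sigma=\sigma_*$ gives $b=1/d$ and $\lambda=\beta\ell$. This shows that \eqref{steep} is equivalent to $\I_+=\infty$. We assume it from now on.

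Fix $b_0$ with $\max\{1/n,1-\al\}<b_0<1/d$. Since $b_0<b$, we may shrink $\eta_0$ so that $y^{b_0}g(y)$ is nonincreasing on $(0,\eta_0]$. For $y\le\eta_0$ put
\[
\psi=\phi_0e^{-K},\qquad\Psi(y,t)=\int_0^y\psi\,d\bar y,\qquad\widetilde P(y,t)=\int_0^yr^{1-d}\psi\,d\bar y .
\]
By \eqref{Py}, \eqref{key} and \eqref{P0},
\begin{equation}\label{PP}
|P-\widetilde P|\le\int_0^yr^{1-d}|E|\,d\bar y\le\omega(y).
\end{equation}
Finally let $I(y)=\int_y^M\bar y^{1/d-1}\phi_0^+\,d\bar y$, with $I(y)=0$ for $y\ge M$. Note that $I(0)=\infty$.

\begin{lemma}\label{Lcav}
For every $K_0$ there are $y_*\in(0,\eta_0]$ and $C_*$, independent of $t$, with the following property. If $0<y_1\le y_*$ and $K(\cdot,t)\le K_0$ on $(0,y_1]$, then
\begin{gather}
|P-\widetilde P|\le C_*y_1^{b_0-1/n}\widetilde P\le\tfrac12\widetilde P\qquad\text{on }(0,y_1],\label{rel}\\
I\big(R(t)^d\big)\le I(y_1)+C_* .\label{IR}
\end{gather}
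\end{lemma}

\begin{proof}
The constants in this proof depend on $K_0$. For $y\le y_1$ we have $\Psi\ge cy^{1-b_0}$, so \eqref{Esmall} gives
\[
\int_0^y|E|\,d\bar y\le Cy_1^{b_0-1/n}\int_0^y\psi\,d\bar y\qquad\text{for all }y\le y_1 .
\]
The weight $r^{1-d}$ is nonincreasing in $y$, so it is a superposition of indicator functions of intervals starting at $0$. It can therefore be inserted in both integrals. With \eqref{PP} this gives \eqref{rel} for small $y_*$.

Hence $P\asymp H:=\int_0^yr^{1-d}g\,d\bar y$ on $(0,y_1]$. In particular $P>0$ and $H\le C$ there. Since $y^{b_0}r^{1-d}g$ is nonincreasing, $H(\tau y)\ge\tau^{1-b_0}H(y)$ for $0<\tau\le1$. As $1-b_0<\al$,
\[
r^d=R^d+d\int_0^yP^{-1/\al}d\bar y\le R^d+CyH^{-1/\al}.
\]
If $R^d\ge y_1$, then \eqref{IR} is trivial. Otherwise, for $R^d<y\le y_1$ we have $r^d\le CyH^{-1/\al}$, and so
\[
H_y=r^{1-d}g\ge c\,H^\vartheta y^{1/d-1}\phi_0 .
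\]
Dividing by $H^\vartheta$ and integrating gives $I(R^d)-I(y_1)\le CH(y_1)^{1-\vartheta}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
On $[0,T]$ we have $K\le CT$, so Lemma \ref{Lcav} applies with a fixed $y_1$. Since $I(0)=\infty$, \eqref{IR} gives $R(t)\ge c_T>0$. Then, for $y\le y_1$, \eqref{rel} gives $P(y,t)\asymp\int_0^yg\asymp P(y,0)$, and hence
\[
r(y,t)-R(t)=\int_0^yr^{1-d}P^{-1/\al}d\bar y\asymp r(y,0)-R_0 .
\]
This proves \eqref{profile}. For $y\le y_1$ the function $r(y,\cdot)$ is continuous, because $P(y,\cdot)>0$. It converges uniformly to $R$ as $y\to0$, so $R$ is continuous.

To prove \eqref{upper}, write $k=a(1+\nu)P^\nu$ with $\nu=\ga/\al-1\ge0$. Given $\delta>0$, choose $\eta\le\eta_0$ so small that, by \eqref{PP}, $|k-a(1+\nu)\widetilde P^\nu|\le\delta$ and $|P-\widetilde P|\le\delta$ on $(0,\eta]$. Since $\psi=r^{d-1}\widetilde P_y$,
\[
-\Psi_t(\eta,t)=\int_0^\eta k\psi\,dy\ge\int_0^\eta a(1+\nu)\widetilde P^\nu\,r^{d-1}\,\widetilde P_y\,dy-\delta\Psi(\eta,t).
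\]
Both $\widetilde P^\nu$ and $r^{d-1}$ are nondecreasing in $y$. Chebyshev's integral inequality for the measure $\widetilde P_y\,dy$ gives
\[
-\Psi_t(\eta,t)\ge\big(a\widetilde P(\eta,t)^\nu-\delta\big)\Psi(\eta,t).
\]
For large $t$, $\widetilde P(\eta,t)\ge1-2\delta$ by Lemma \ref{Lconv}. Also $R^{d-1}\widetilde P(\eta,t)\le\Psi(\eta,t)$. Integrating in time and then letting $\delta\to0$ yields \eqref{upper}.
\end{proof}

\subsection{Rate of collapse}

Here $\ga>\al$, so $\nu>0$. To bound $R$ from below we look at times when the collapse is further ahead of a given rate than ever before. The particles near the edge have then been compressed only recently, so they are hardly damped and Lemma \ref{Lcav} applies.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By \eqref{upper} it suffices to show that $\inf_tR(t)^2e^{a't}>0$ for every $a'>a$. If not, there are $t_j\to\infty$ such that $R_j=R(t_j)\to0$ and
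\begin{equation}\label{record}
R(s)^2\ge R_j^2e^{a'(t_j-s)}\qquad(0\le s\le t_j).
\end{equation}
Fix $L\ge1$, and for large $j$ define $y_j\to0$ by $\Psi(y_j,0)=LR_j^2$. Since $b>\frac13$, we have $\Psi(y,0)/y^{2/3}\to\infty$ as $y\to0$. Hence $y_j=o(R_j^3)$. In what follows $0<y\le y_j$ and $0\le s\le t_j$, and $o(1)$ refers to $j\to\infty$, uniformly in this range.

\emph{Step 1. The damping is bounded.} By \eqref{Esmall} and \eqref{record}, for large $j$,
\begin{equation}\label{early}
P(y,s)\le R(s)^{-2}\int_0^{y_j}(\phi_0+|E|)\,d\bar y\le2Le^{-a'(t_j-s)}.
\end{equation}
Since $\nu>0$, this gives $K(y,s)\le C_L$. By \eqref{rel}, $P=(1+o(1))\widetilde P$.

\emph{Step 2. The layer is thin.} We have $P\ge\frac12r^{-2}\Psi\ge c_Lr^{-2}\Psi(y,0)$. Since $r^2r_y=P^{-1/\al}$, it follows that $(r^{3-2/\al})_y\le C_L\Psi(y,0)^{-1/\al}$, where $3-2/\al>0$. Also $\Psi(\tau y_j,0)\ge c\tau^{1-b_0}R_j^2$ for $0<\tau\le1$. Integrating,
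\[
r(y,s)^{3-2/\al}-R(s)^{3-2/\al}\le C_L\,y_jR_j^{-2/\al}=o\big(R_j^{3-2/\al}\big).
\]
As $R(s)\ge R_j$, we conclude that $r=(1+o(1))R(s)$. Hence
\begin{equation}\label{thin}
P(y,s)=(1+o(1))\,\Psi(y,s)/R(s)^2 .
\end{equation}

\emph{Step 3. The density overshoots.} By \eqref{thin},
\[
-\Psi_s(y_j,s)=\int_0^{y_j}a(1+\nu)P^\nu\Psi_y\,dy=(a+o(1))P(y_j,s)^\nu\,\Psi(y_j,s).
\]
Let $\tau_L=\log(2L)/a'$. Using \eqref{early} for $s\le t_j-\tau_L$ and \eqref{limsup} for $s\ge t_j-\tau_L$, we get
\[
\int_0^{t_j}P(y_j,s)^\nu ds\le\frac1{a'\nu}+\tau_L+o(1).
\]
Since $\Psi(y_j,0)=LR_j^2$, \eqref{limsup} and \eqref{thin} now give
\[
1\ge\limsup_{j\to\infty}P(y_j,t_j)\ge L\,(2L)^{-a/a'}e^{-a/(a'\nu)} .
\]
As $a<a'$, this is false for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Here $b=1/d$, so $\phi_0\le Cy^{-1/d}$ on $(0,\eta_0]$. For small $y$, $I(y)\asymp|\log y|^{1-\beta\ell}$ if $\beta\ell<1$, and $I(y)\asymp\log|\log y|$ if $\beta\ell=1$. So we must show that $I(R_*(t)^d)\asymp t$ for large $t$.

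\emph{Lower bound.} By \eqref{Py} and \eqref{P0}, $\int_0^\eta kr^{1-d}\phi\,dy=aP(\eta,s)^{1+\nu}$, which tends to $a$ as $s\to\infty$. Fix $\eta$ small. Then \eqref{omega} gives $\int_0^\eta kr^{1-d}\psi\,dy\ge a/2$ for all $s$ beyond some $t_0$. Integrate this over $t_0\le s\le t$, using
\[
r(y,s)^{1-d}\le\min\{R_*(t)^{1-d},\,Cy^{1/d-1}\},\qquad\int_0^tk\psi\,ds\le\phi_0 .
\]
For large $t$ we obtain
\[
\frac a2(t-t_0)\le R_*^{1-d}\int_0^{R_*^d}\phi_0\,dy+CI(R_*^d)\le C+CI(R_*^d).
\]

\emph{Upper bound.} Let $A\ge1$ and suppose that $I(R(t)^d)-At$ is unbounded above. Then there are $t_j\to\infty$ such that, with $R_j=R(t_j)\to0$,
\[
I(R(s)^d)\le I(R_j^d)-A(t_j-s)\qquad(0\le s\le t_j).
\]
Define $y_j\to0$ by $I(y_j)=I(R_j^d)-A$. For $s<t_j-1$ we have $R(s)^d>y_j$ and
\[
t_j-1-s\le I(y_j)-I(R(s)^d)\le C+C\log\big(R(s)^d/y_j\big).
\]
So for $y\le y_j$ and these $s$, by \eqref{key} and \eqref{Esmall},
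\[
P(y,s)\le R(s)^{1-d}\int_0^{y_j}|\phi|\,d\bar y\le C\big(y_j/R(s)^d\big)^{1-1/d}\le Ce^{-c(t_j-s)} .
\]
On $[t_j-1,t_j]$ we use $P\le C$. It follows that $K(y,t_j)\le K_0$ for $y\le y_j$, with $K_0$ independent of $A$ and $j$. For large $j$, \eqref{IR} with $y_1=y_j$ gives $A\le C_*$. Hence $I(R(t)^d)\le(C_*+1)t+C$ for all $t$, and the same bound holds for $R_*$.
\end{proof}

\subsection{Absence of blow-up}

We use the following consequence of maximal $L^s$--$L^q$ parabolic regularity \cite{DHP}. Let $\mathcal B$ be the unit ball of $\mathbb R^3$ and $q>3$. Let $B$ be continuous and positive on $\overline{\mathcal B}\times[0,T]$, and let $\nabla B,f\in L^\infty(0,T;L^q(\mathcal B))$. Then the unique solution $v\in L^\infty_tL^2\cap L^2_tH^1_0$ of
\begin{equation}\label{lin}
v_t=\dv(B\nabla v)+f,\qquad v(\cdot,0)=0,
\end{equation}
belongs to $L^s_tW^{2,q}\cap W^{1,s}_tL^q$ for all $1<s<\infty$. The first order term is a perturbation here, since $\|\nabla B\cdot\nabla v\|_{L^q}\le\delta\|v\|_{W^{2,q}}+C_\delta\|v\|_{L^q}$. Taking $2/s+3/q<1$ shows that $v$ and $\nabla v$ are bounded.

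\begin{proof}[Proof of Theorem \ref{T4}]
The data satisfy \eqref{edge} with $\sigma=\sigma_*=2$ and $\ell=0$, so Theorem \ref{T3}(i) applies. We work on $[0,T]$ and let the constants depend on $T$. We have $P=\rho$, $R\ge c$, and
\[
\phi_0=\frac2{r(y,0)-R_0}=c_0y^{-1/3}+O(1)\qquad\text{on }(0,M)
\]
for some $c_0>0$.

\emph{Step 1. There is no other vacuum.} In Lemma \ref{Lid} take $\Theta(u)=\operatorname{sgn}(u)\,(e^{\min\{|u|,L\}}-e)_+$. Since $\al=1$ and $\rho$ is bounded,
\[
(p\,\Id-\St_1):\nabla V=\Theta'\big(pu_r-\rho u_r^2\big)+\frac{2\Theta}u\Big(p\frac ur-\rho\frac{u^2}{r^2}\Big)
\le\frac{p^2}{4\rho}\Big(\Theta'+\frac{2\Theta}u\Big)\le C\rho\,(1+G(u)),
\]
uniformly in $L$. Gronwall's lemma and $L\to\infty$ give $\int_0^Me^{|u|}dy\le C$. By \eqref{E} and Jensen's inequality, $\int_0^Me^{c|E|}dy\le C$. This holds for every $t\le T$ by weak continuity.

So the integral of $|E|$ over an interval of length $h$ is at most $Ch\log(e/h)$. By \eqref{Py}, $\rho$ is log-Lipschitz in $y$ on $[\eta,M]$ for each $\eta>0$. If it vanished at a point of $(0,M]$, then $\int dy/\rho$ would diverge. But $\int_0^Mdy/\rho\le\frac13$. Hence $\rho>0$ for $R(t)<r\le1$. By compactness and \eqref{profile},
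\begin{equation}\label{23}
\rho\asymp y^{2/3}\qquad\text{on }(0,M]\times[0,T].
\end{equation}

\emph{Step 2. A uniformly parabolic equation.} Let $A=\rho r^2$, so that $u_r=Au_y$. The right side of \eqref{mom} equals $(Au_r)_r-2\rho u$. Testing as in Lemma \ref{Lkey}, we obtain
\[
u_t=(A^2u_y)_y+f,\qquad f=-2u/r^2-k\phi .
\]
Put $y=\varrho^3/3$ and $J=A/\varrho^2$, and regard $\varrho\in(0,1)$ as the radial variable of $\mathcal B$. Then $dy=\varrho^2d\varrho$, $u_r=Ju_\varrho$, and
\[
(A^2u_y)_y=\varrho^{-2}\big(\varrho^2J^2u_\varrho\big)_\varrho .
\]
By \eqref{23}, $J\asymp1$. By \eqref{ent}, and since the centre of $\mathcal B$ has zero capacity, $u$ belongs to $L^\infty_tL^2\cap L^2_tH^1_0(\mathcal B)$ and solves \eqref{lin} with $B=J^2$.

\emph{Step 3. The coefficients.} By \eqref{23}, $k+K\le Cy^{2(\ga-1)/3}$. Since $\ga>1$, there is $q\in(3,n]$ with $y^{-1/3+2(\ga-1)/3}\in L^q(0,M)$. By \eqref{key} and \eqref{MV}, both $f$ and $\phi-c_0y^{-1/3}$ are bounded in $L^q(0,M)$. Next, $A_y=\phi+2/r$ and $A(0+,t)=0$, so
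\[
J_\varrho=A_y-\frac2{3y}\int_0^yA_y\,d\bar y .
\]
The operator $F\mapsto F-\frac2{3y}\int_0^yF$ annihilates $y^{-1/3}$, and it is bounded on $L^q$ by Hardy's inequality. Hence $\nabla J\in L^\infty(0,T;L^q(\mathcal B))$.

In particular $J$ is H\"older continuous in space, uniformly in $t$. It is continuous in $t$ at each $\varrho>0$, so it is continuous on $\overline{\mathcal B}\times[0,T]$. The result quoted for \eqref{lin} shows that $u$ and $u_\varrho$ are bounded. So $u_r=Ju_\varrho$ and $u/r$ are bounded.
\end{proof}

\end{document}
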